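\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage[hmarginratio=1:1, top=2.5cm, bottom=2.5cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\title{Global crystallographic rigidity and almost injective phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper characterises generic global rigidity of periodic bar-joint frameworks in the Euclidean plane under a fully flexible lattice representation. The criterion consists of two counts on the gain graph and the rank of one integer matrix, and can be tested in deterministic polynomial time. Corresponding results are obtained for all finite rotation groups and all orientation-preserving wallpaper groups, with a fixed or a flexible lattice. The proof is inductive and applies to arbitrary finite sets of complex linear forms. It therefore also characterises the complex frames with almost injective intensity measurements, which solves a problem of Fickus, Mixon, Nelson and Wang.
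\end{abstract}
\maketitle

\section{Introduction}

A \emph{(bar-joint) framework} in the plane is a graph together with a position in $\R^2$ for each vertex. Two frameworks on the same graph are \emph{equivalent} if their edge lengths agree, and a framework is \emph{globally rigid} if every equivalent framework is congruent to it. By results of B.~Hendrickson \cite{Hen}, R.~Connelly \cite{Con}, and B.~Jackson and T.~Jord\'an \cite{JJ}, a generic plane framework on at least four vertices is globally rigid if and only if its graph is $3$-connected and redundantly rigid.

Crystals are modelled by infinite periodic frameworks, which are compared only with frameworks of the same periodicity. The lattice may be fixed or flexible. Local rigidity in this setting is well understood in the plane. It was characterised by E.~Ross \cite{Ross} for the fixed lattice, and by J.~Malestein and L.~Theran \cite{MT13} for the flexible lattice. The other orientation-preserving wallpaper groups are treated in \cite{MT14,Ber}, and the groups $pm$, $cm$ and $pg$ were settled for the fixed lattice by J.~Esson, E.~Kastis and B.~Schulze \cite{EKS}.

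Much less is known about global rigidity. V.~Kaszanitzky, B.~Schulze and S.~Tanigawa \cite{KST} characterised it for periodic plane frameworks with a fixed lattice. For the flexible lattice, S.~Dewar, B.~Schulze, S.~Tanigawa and L.~Theran \cite{DSTT} showed that it is a generic property, and gave a criterion in terms of the stress matrices of a generic realisation. For finite point groups, J.~Cruickshank, Cs.~Kir\'aly, B.~Schulze and S.~Tanigawa \cite{CKST} recently proved that redundant rigidity is necessary, and characterised the body-bar case.

A similar question arises in phase retrieval, where a vector $x\in\C^d$ is to be recovered from the moduli of finitely many linear forms. The forms are \emph{almost injective} if almost every $x$ is determined up to a unit scalar. A generic set of $2d$ forms has this property \cite{BCE}. M.~Fickus, D.~Mixon, A.~Nelson and Y.~Wang \cite{FMNW} characterised almost injectivity over $\R$, and stated the complex case as an open problem.

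What is missing is an analogue of the Jackson--Jord\'an theorem for the flexible lattice, for groups containing rotations, and for phase retrieval. We obtain all of these from one result, Theorem~\ref{Main}. The proof is similar in outline to that of \cite{EKS}, which belongs to the Henneberg tradition of \cite{Ross,JKT}. Extensions are shown to preserve rigidity by using a special position. Each failed reduction is witnessed by a \emph{blocker}, and counting on unions and intersections of blockers shows that some reduction succeeds. Our gain graphs need not have a vertex of degree less than $4$, so we replace the $1$-reduction by the contraction of an edge. At a vertex of degree $3$, this amounts to inserting two of the three candidate edges of a $1$-reduction. The main new ingredient is Proposition~\ref{Hypersurface}, which controls the special position in which an edge has length zero.

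Section~\ref{Prelim} expresses symmetric frameworks in terms of linear forms. Section~\ref{Conditions} introduces the conditions, states the main results and proves necessity. Section~\ref{Extensions} contains the geometric part of the induction, and Section~\ref{Reductions} finds the reductions and completes the proof. Section~\ref{Further} describes what remains open.

\section{Symmetric frameworks and systems of linear forms}\label{Prelim}

Identify the plane with $\C$. Let $\Gamma=T\rtimes\mathcal{C}_n$, where either $T=0$, or $T=\Z^2$ and $n\in\{1,2,3,4,6\}$. These are the finite rotation groups and the wallpaper groups $p1$, $p2$, $p3$, $p4$ and $p6$. The generator of $\mathcal{C}_n$ acts as multiplication by $\zeta=\exp(2\pi i/n)$. An element $t\in T$ acts as translation by $L(t)$, where the \emph{lattice} $L:T\to\C$ is additive and $\mathcal{C}_n$-equivariant.

A \emph{$\Gamma$-gain graph} $(G,m)$ is a finite directed multigraph $G=(V,E)$ with a map $m:E\to\Gamma$ that gives no loop the identity gain. A lattice and a map $p:V\to\C$ determine a derived $\Gamma$-symmetric framework. The bars over an edge from $u$ to $v$ with gain $(t,j)$ have length equal to the modulus of
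\begin{equation}\label{EdgeForm}
\zeta^jp(v)+L(t)-p(u).
\end{equation}
This is a linear form on the complex vector space $X$ of pairs $(p,L)$. When $n=1$, we take $X$ modulo translations of $p$. To model a fixed non-singular lattice $L_0$, we restrict to $L=zL_0$ with $z\in\C$, and include $z$ as one further form. An isometry between two non-collinear derived frameworks intertwines their group actions. So congruence of frameworks corresponds to multiplication by unit scalars on $X$, together with complex conjugation when $n\leq2$ and there is no fixed lattice.

In general, let $X$ be a complex vector space of dimension $d$. A \emph{system} of rank $d$ is a finite set $\Phi$ of pairwise non-proportional non-zero linear forms spanning $X^*$. Forms matter only up to scalars, and when a construction produces proportional forms we keep one of them. For $F\subseteq\Phi$, let $\spn{F}$ be its span and let $r(F)=\dim\spn{F}$. We regard $F$ as a system on $X/\ker F$. For $e\in\Phi$, the \emph{contraction} $\Phi/e$ consists of the restrictions of the other forms to $\ker e$. A system is \emph{connected} if it has no partition into non-empty sets $A,B$ with $r(A)+r(B)=d$.

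Put $q_e(x)=|e(x)|^2$ and $q=(q_e)_{e\in\Phi}$. The map $q:X\to\R^\Phi$ is proper. Points $x$ and $x'$ are \emph{equivalent} if $q(x)=q(x')$. The system is \emph{infinitesimally rigid at $x$} if $dq_x$ has rank $2d-1$, and \emph{rigid} if this holds for some $x$. Rigid systems are connected. A statement holds for \emph{generic} $x$ if it holds outside a proper real algebraic subset.

A \emph{conjugation} of $\Phi$ is an antilinear involution $\sigma$ of $X$ with $q\circ\sigma=q$. The system is \emph{real} if it has a conjugation, that is, if its forms can be scaled to have real coefficients in some basis. A \emph{congruence} of a connected system is a linear or antilinear map of $X$ preserving $q$. Every form is an eigenvector of a linear congruence, so connectivity makes such a congruence a unit scalar. An antilinear congruence $\sigma$ satisfies $e(\sigma x)=h_e\overline{e(x)}$ with $|h_e|=1$. It is therefore a conjugation, and it is unique up to a unit scalar.

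A system is \emph{globally rigid} if it is rigid and every point equivalent to a generic $x$ is congruent to $x$. It is \emph{almost injective} if every point equivalent to a generic $x$ is a unit multiple of $x$. The generic fibres of a non-rigid system have dimension at least $2$. Hence, for $d\geq2$, a system is almost injective if and only if it is globally rigid and not real.

A form $\ell\in X^*$ is \emph{linked} in $\Phi$ if $|\ell(x')|=|\ell(x)|$ whenever $x$ is generic and $x'$ is equivalent to $x$. A \emph{line} is a $2$-dimensional subspace of $X^*$. A \emph{triangle} is a set of three forms spanning a line $\Lambda$. We scale it as $\{g_1,g_2,g_1+g_2\}$ and put $\Lambda_\R=\R g_1+\R g_2$. For $g\in\Lambda_\R$, the function $q_g$ is a linear combination of the three functions of the triangle, so $g$ is linked. Any two points that are equivalent for a triangle are congruent for it.

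We will use the following rank formula. It is due to D.~Bernstein \cite{Ber} and extends work of L.~Lov\'asz and Y.~Yemini \cite{LY}. For this formulation, see \cite[Section 3]{ADT}.

\begin{theorem}\label{Rank}
Let $(a_e)_{e\in F}$ and $(b_e)_{e\in F}$ be finite families of non-zero linear forms on two complex vector spaces, with rank functions $r_1$ and $r_2$. The generic rank of the Jacobian of $(x,y)\mapsto(a_e(x)b_e(y))_{e\in F}$ is the minimum of $\sum_i(r_1(F_i)+r_2(F_i)-1)$ over all partitions $\{F_i\}$ of $F$ into non-empty sets.
\end{theorem}

Fix coordinates on $X$, and let $e^c$ be obtained from $e$ by conjugating its coefficients. Then $q_e(x)=e(x)e^c(\bar x)$, and the points $(x,\bar x)$ are Zariski dense in $\C^d\times\C^d$. So the generic rank of the rows of $dq$ indexed by $F$ is $\min\sum_i(2r(F_i)-1)$. This is the rank function of the \emph{rigidity matroid} $\RR(\Phi)$. A set is independent if and only if each non-empty subset $F$ has $|F|\leq2r(F)-1$. The word \emph{circuit} will always refer to this matroid, so a circuit $C$ has $|C|=2r(C)$.

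For $\omega\in\R^\Phi$, define the Hermitian form $\Omega(u,v)=\sum_e\omega_ee(u)\overline{e(v)}$. We call $\omega$ a \emph{stress} at $x$ if it is orthogonal to the image of $dq_x$, or equivalently if $\Omega(\cdot,x)=0$. Let $K(x)$ be the common kernel of the forms $\Omega$ of all stresses at $x$, and let $k$ be its complex dimension for generic $x$. This space contains $x$ and is invariant under any conjugation.

Suppose that $\Phi$ is rigid and $x$ is generic. The image of the critical set of $q$ has dimension at most $2d-2$, and $q(x)$ is a smooth point of the Zariski closure of $q(X)$. Consequently, $\Phi$ is infinitesimally rigid at every point equivalent to $x$, and all these points have the same stresses. By properness, there are finitely many of them up to unit scalars.

The next result adapts the theorems of Connelly \cite{Con} and of S.~Gortler, A.~Healy and D.~Thurston \cite{GHT}, and the degree argument is taken from \cite{GHT}. For periodic frameworks, see \cite{DSTT}.

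\begin{proposition}\label{Kernel}
Let $\Phi$ be rigid, of rank $d\geq2$. Put $k_0=2$ if $\Phi$ is real, and $k_0=1$ otherwise, so that $k\geq k_0$. If $k=k_0$, then $\Phi$ is globally rigid. If $k>k_0$, then every generic point is equivalent to a point that is not congruent to it.
\end{proposition}
\begin{proof}
Let $x$ be generic and let $K=K(x)$. Every point equivalent to $x$ lies in $K$, which settles the case $k=1$. If $\Phi$ is real and $k=2$, then the restriction of $\Phi$ to $K$ is rigid, so it contains a triangle. The congruences of this triangle are restrictions of those of $\Phi$, so $\Phi$ is globally rigid.

Suppose that $k>k_0$. We first show that $q(K)$ lies in $Y=dq_x(K)$, a real vector space of dimension $2k-1$. Let $u\in K$. Then $q(u)$ is orthogonal to all stresses, so $q(u)=dq_x(v)$ for some $v\in X$. Extend $u$ and an arbitrary stress $\omega$ to smooth local sections of the bundles of common kernels and of stresses. Differentiating in a direction $a\in X$ gives $\dot\Omega(u,u)=0$ and $\dot\Omega(v,x)+\Omega(v,a)=0$. Hence,
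\[
0=\dot\omega\cdot q(u)=2\re\dot\Omega(v,x)=-2\re\Omega(v,a).
\]
As $a$ and $\omega$ are arbitrary, $v\in K$, and so $q(u)\in Y$.

Let $S\subset K$ be the set of points fixed by a non-identity congruence. If $\Phi$ is not real, then $S=\{0\}$. If $\Phi$ is real, then $\dim q(S)\leq k$. In both cases the closed semialgebraic set $q(S)$ has codimension at least $2$ in $Y$, so $Y'=Y\setminus q(S)$ is connected. The quotient of $K\cap q^{-1}(Y')$ by the congruences is a manifold of dimension $2k-1$, and $q$ maps it properly to $Y'$. This map omits $-q(x)$, so its degree modulo $2$ is zero. The system is infinitesimally rigid at every point equivalent to $x$, and at no point of $S$. So $q(x)$ lies in $Y'$ and is a regular value. It therefore has a second preimage.
\end{proof}

\section{The conditions for global rigidity}\label{Conditions}

Let $H(\Phi)$ be the real vector space spanned by the functions $q_e$, for $e\in\Phi$.

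\begin{definition}\label{DefConditions}
For a system $\Phi$ of rank $d$, consider the following conditions:
\begin{enumerate}
\item \emph{Partition Condition:} $\sum_i(2r(F_i)-1)\geq2d$ for every partition $\{F_i\}$ of $\Phi$ into at least two non-empty sets;
\item \emph{Connectivity Condition:} $r(A)+r(B)\geq d+2$ whenever $\Phi=A\cup B$ and $r(A),r(B)<d$;
\item \emph{Quadric Condition:} $\dim H(\Phi)\geq2d$.
\end{enumerate}
A system that satisfies the first two conditions is \emph{braced}.
\end{definition}

If a partition with at least two parts attains the minimum in the rank formula, then the rigidity matroid is disconnected. So the components $P_1,\dots,P_s$ of $\RR(\Phi)$ are rigid, and
\begin{equation}\label{Components}
\sum_i(2r(P_i)-1)=\operatorname{rank}\RR(\Phi)\leq2d-1.
\end{equation}
Thus the partition condition holds if and only if $\RR(\Phi)$ is connected, and it implies rigidity.

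Assume the partition condition. The connectivity condition then fails if and only if there is a \emph{$2$-separation}, which is a partition $(A,B)$ with $r(A),r(B)\geq2$ and $r(A)+r(B)=d+1$. Let $\ell$ span $\spn{A}\cap\spn{B}$. To \emph{split} $\Phi$ is to replace it by the two systems $A+\ell$ and $B+\ell$. These inherit the partition condition (Lemma~\ref{Split}), so repeated splitting ends with at most $d-1$ braced systems, called the \emph{bricks} of $\Phi$. Any order of splitting may be used in the following main theorem.

\begin{theorem}\label{Main}
Let $\Phi$ be a system of rank $d$.
\begin{enumerate}
\item If $\Phi$ is real and $d\geq3$, then $\Phi$ is globally rigid if and only if it satisfies the partition, connectivity and quadric conditions.
\item If $d\geq2$, then $\Phi$ is almost injective if and only if it satisfies the partition condition, and each of its bricks is non-real and satisfies the quadric condition.
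\end{enumerate}
\end{theorem}

For coefficients in a fixed number field, both criteria can be tested in deterministic polynomial time. The rank function of $\RR(\Phi)$ is a Dilworth truncation \cite[Chapter 48]{Sch}. A $2$-separation can be found by minimising the submodular function $r(A)+r(\Phi\setminus A)$ with two forms prescribed on each side. The remaining tests are linear algebra.

For a $\Z^2$-gain graph with a flexible lattice, we have $d=|V|+1$. By \cite{MT13}, the forms \eqref{EdgeForm} have rank function
\[
r(F)=|V(F)|-c(F)+\gamma(F).
\]
Here $c(F)$ is the number of components of the subgraph formed by $F$, and $\gamma(F)$ is the rank of the subgroup of $\Z^2$ generated by the net gains of its cycles. Theorem~\ref{Main}(1) therefore reads as follows.

\begin{corollary}\label{Periodic}
Let $(G,m)$ be a $\Z^2$-gain graph with $|V|\geq2$. Its generic realisations are globally rigid under a fully flexible lattice if and only if $r(E)=|V|+1$ and the following all hold:
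\begin{enumerate}
\item $\sum_i(2r(F_i)-1)\geq2|V|+2$ for every partition of $E$ into at least two non-empty sets;
\item $r(A)+r(B)\geq|V|+3$ whenever $E=A\cup B$ and $r(A),r(B)\leq|V|$;
\item the integer matrices $a_ea_e^T$ span a space of dimension at least $2|V|+2$, where an edge $e$ from $u$ to $v$ has $a_e=(\mathbf{1}_v-\mathbf{1}_u,m(e))\in\Z^V\times\Z^2$.
\end{enumerate}
\end{corollary}

The third condition is automatic if some two vertices are joined by exactly one edge. Such an edge occurs in a stress by (1), but in no linear relation among the matrices. The condition cannot be omitted in general. Join two vertices by six edges with gains $(t,t(t-1)/2)$, for $t=0,\dots,5$. Then (1) and (2) hold. However, the edge vectors are the values of a complex quadratic polynomial at real points, and conjugating one of its roots preserves all edge lengths.

The other groups are covered in the same way.

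\begin{corollary}
Let $(G,m)$ be a $\Gamma$-gain graph, with the space $X$ and the set of forms $\Phi$ described in Section~\ref{Prelim}.
\begin{enumerate}
\item Suppose that $\Gamma=\mathcal{C}_2$, or that $\Gamma=p2$ with a flexible lattice, and that $\dim X\geq3$. Generic realisations are forced-symmetric globally rigid if and only if $\Phi$ spans $X^*$ and satisfies the criterion of Theorem~\ref{Main}(1).
\item Suppose that $n\geq3$, or that $\Gamma$ is a wallpaper group with a fixed lattice, and that $\dim X\geq2$. Generic realisations are forced-symmetric globally rigid if and only if $\Phi$ spans $X^*$ and satisfies the criterion of Theorem~\ref{Main}(2).
\end{enumerate}
\end{corollary}

Necessity in Theorem~\ref{Main} follows from the next two lemmas. For finite graphs, the necessity of a connected rigidity matroid is in \cite{JJ,GGJ}, and Lemma~\ref{Split}(2) has a counterpart in \cite{JJS}.

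\begin{lemma}\label{Necessity}
Let $\Phi$ be globally rigid of rank $d\geq2$, with $d\geq3$ if $\Phi$ is real. Then $\Phi$ satisfies the partition and quadric conditions.
\end{lemma}
\begin{proof}
By Proposition~\ref{Kernel}, $k=k_0<d$. If $\dim H(\Phi)\leq2d-1$, then a dimension count shows that every stress at a generic point $x$ is a linear relation among the $q_e$. This gives $K(x)=X$, a contradiction.

Suppose that $\RR(\Phi)$ has components $P_1,\dots,P_s$ with $s\geq2$. The stress space and the image of $dq_x$ are direct sums over the components. So $K(x)=\bigcap_jK_j$, where $K_j$ is the common kernel of the stresses supported on $P_j$. Since $P_j$ is rigid, the map $u\mapsto dq_x(u)|_{P_j}$ has kernel $i\R x+\ker P_j$, which lies in $K_j$. Hence,
\[
dq_x(K(x))=\bigoplus_jdq_x(K_j)|_{P_j}.
\]
Each summand is non-zero, as $x\in K_j$. So $2k-1\geq s\geq2$, which forces $\Phi$ to be real and $k=2$. Now $\sigma x\in K_j$ as well, so a summand with $r(P_j)\geq2$ has dimension at least $3$. It follows that every $P_j$ has rank $1$. Then \eqref{Components} gives $2d-1=s\leq3$, a contradiction.
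\end{proof}

\begin{lemma}\label{Split}
Let $\Phi$ satisfy the partition condition and have a $2$-separation $(A,B)$, and let $\ell$ span $\spn{A}\cap\spn{B}$. Then the following all hold:
\begin{enumerate}
\item $A+\ell$ and $B+\ell$ satisfy the partition condition.
\item $\ell$ is linked in $\Phi$.
\item $\Phi$ is almost injective if and only if $A+\ell$ and $B+\ell$ are.
\item If $\Phi$ is real, then it is not globally rigid.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a partition of $A+\ell$, add $B$ to the part containing $\ell$. Its rank grows by at most $d-r(A)$, so a violating partition of $A+\ell$ gives one of $\Phi$. This proves (1).

Let $x$ be generic and let $x'$ be equivalent to it. Some circuit meets both $A$ and $B$. Take its stress, and write $\Omega=\Omega_A+\Omega_B$. The form $\Omega_A(\cdot,x)=-\Omega_B(\cdot,x)$ is non-zero and lies in $\spn{A}\cap\spn{B}$, so it equals $\alpha\ell$ with $\alpha\neq0$. Since $x'$ has the same stresses, $\Omega_A(\cdot,x')=\alpha'\ell$ for some $\alpha'$. The identities $\Omega_A(x,x)=\Omega_A(x',x')$ and $\Omega_A(x',x)=\overline{\Omega_A(x,x')}$ give
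\[
|\alpha||\ell(x)|=|\alpha'||\ell(x')|\quad\text{and}\quad|\alpha||\ell(x')|=|\alpha'||\ell(x)|.
\]
As $\ell(x)\neq0$, this proves (2).

A point of $X$ is a pair $(x_A,x_B)\in X/\ker A\times X/\ker B$ with $\ell(x_A)=\ell(x_B)$. If both parts are almost injective, then (2) gives $x'=(cx_A,c'x_B)$, and $c=c'$ as $\ell(x)\neq0$. Conversely, any point equivalent to $x_A$ in $A+\ell$ has a unit multiple that can be paired with $x_B$. This proves (3). For (4), pair a unit multiple of $\sigma x_A$ with $x_B$. As $r(A),r(B)\geq2$, the result is a multiple of neither $x$ nor $\sigma x$.
\end{proof}

\section{Global Rigidity: Extensions}\label{Extensions}

We use two kinds of extension. The first adds forms without changing the rank, and the second passes from $\Phi/e$ to $\Phi$. The first is straightforward.

\begin{lemma}\label{Add}
Let $\Phi\subseteq\Psi$ be systems on the same space.
\begin{enumerate}
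\item If $\Phi$ is braced, then so is $\Psi$.
\item If $\Phi$ is globally rigid, then so is $\Psi$.
\item If $\Phi$ is rigid, every form of $\Psi$ is linked in $\Phi$, and $\Psi$ is globally rigid, then $\Phi$ is globally rigid.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), restrict a partition or a cover of $\Psi$ to $\Phi$. If one part of the partition contains $\Phi$, then it contributes $2d-1$, and any other part contributes at least $1$. For (2), let $\sigma$ be a conjugation of $\Phi$, if there is one. Either $\sigma$ is a conjugation of $\Psi$, or a generic $x$ is not equivalent to $\sigma x$ in $\Psi$. Point (3) holds because congruences of $\Psi$ are congruences of $\Phi$.
\end{proof}

For the second kind, we need infinitesimal rigidity at a generic point of $\ker e$. For finite graphs this is the coincident rigidity problem solved by Zs.~Fekete, T.~Jord\'an and V.~Kaszanitzky \cite{FJK}. For general systems the quadric condition intervenes, and a different method is needed.

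We work with complex points $w=(x,y)\in\C^d\times\C^d$. Put $\pi_ew=(e(x),e^c(y))\in\C^2$, and let $\rho_e$ be the functional $\det(\pi_ew,\pi_e\,\cdot\,)$. Up to the sign of the first $d$ coordinates, $\rho_e$ is the differential of $e(x)e^c(y)$ at $w$. For $F\subseteq\Phi$, let $M_F(w)$ be the common kernel of the $\rho_e$ with $e\in F$. It contains $w$, and $\Phi$ is infinitesimally rigid at $x$ if and only if $\dim M_\Phi(x,\bar x)=1$.

Let $A_F$ be the span of the components of the maps $\pi_e$ with $e\in F$, so $\dim A_F=2r(F)$. Let $W_F=\{a\in A_F:a(w)=0\}$. For disjoint non-empty sets $P_1,\dots,P_s\subseteq\Phi$, a \emph{dependence} is a tuple $(a_i)$ with $a_i\in W_{P_i}$ and $\sum_ia_i=0$. A \emph{scaling} is a vector $t\in\C^s$ for which some $w'$ satisfies $\pi_ew'=t_i\pi_ew$ for all $i$ and all $e\in P_i$. Scalings multiply tuples entrywise.

In what follows, $w$ is a generic point of an irreducible complex hypersurface. It therefore avoids any prescribed finite family of subspaces of codimension $2$. In particular, $\pi_ew\neq0$ for all $e$. So $W_{\{e\}}=\C\rho_e$, we have $\dim W_F=2r(F)-1$, and the scalings form a space of dimension
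\begin{equation}\label{Scalings}
2r(P_1\cup\dots\cup P_s)-\dim\sum_iW_{P_i}.
\end{equation}

\begin{lemma}\label{Conormal}
Let $w$ be a generic point of an irreducible hypersurface $Z$. For every dependence $(a_i)$ and scaling $t$, the functional $\sum_it_ia_i$ lies in the $1$-dimensional annihilator of the tangent space of $Z$ at $w$. If the dependences are the multiples of one tuple with no zero entry, then the scalings form a space of dimension at most $2$.
\end{lemma}
\begin{proof}
Near $w$ on $Z$, the admissible vectors $w'$ form a vector bundle. So $w'$ and $t$ extend holomorphically along any curve in $Z$ through $w$. Keep $a_i$ fixed and differentiate $a_i(w')=t_ia_i(w)$. As $a_i$ vanishes at the base point, this gives $a_i(\dot w')=t_ia_i(\dot w)$. Summing over $i$ proves the first claim. Under the further hypothesis, the kernel of $t\mapsto\sum_it_ia_i$ consists of the constant vectors, which proves the second.
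\end{proof}

\begin{proposition}\label{Hypersurface}
Let $\Phi$ be braced, of rank $d\geq3$. Suppose that $\dim M_\Phi(w)=2$ at a generic point $w$ of an irreducible hypersurface $Z$. Then $\Phi$ has no triangle and fails the quadric condition.
\end{proposition}
\begin{proof}
Take $w'\in M_\Phi(w)\setminus\C w$. Each $\pi_ew'$ is a multiple of $\pi_ew$. Let $t_1,\dots,t_s$ be the distinct ratios, and let $P_1,\dots,P_s$ be the corresponding partition of $\Phi$. Then $s\geq2$. The space $\sum_iW_{P_i}$ contains every $\rho_e$ and annihilates $w$ and $w'$, so it has dimension $2d-2$. By the partition condition, the space $\mathcal D$ of dependences has dimension
\[
j=\sum_i(2r(P_i)-1)-(2d-2)\geq2.
\]

We first describe $\mathcal D$. By Lemma~\ref{Conormal}, the requirement $ta\in\mathcal D$ imposes at most one linear condition on $a\in\mathcal D$. So there is a tuple $\nu\neq0$ with $\nu,t\nu,\dots,t^{j-1}\nu\in\mathcal D$. If these were linearly dependent, then their span would contain an eigenvector of $t$. This would be a dependence with exactly one non-zero entry, which is impossible. Hence,
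\begin{equation}\label{Dependences}
\mathcal D=\{\varphi(t)\nu:\varphi\text{ is a polynomial of degree less than }j\}.
\end{equation}

Let $I=\{i:\nu_i\neq0\}$. If $|I|\leq j+1$, then some dependence has exactly two non-zero entries, say $i$ and $h$. Then $\spn{P_i}\cap\spn{P_h}\neq0$. Every form $\ell$ in this intersection has $t_i\pi_\ell w=\pi_\ell w'=t_h\pi_\ell w$, and so $\pi_\ell w=0$. This contradicts the genericity of $w$. Hence, $|I|\geq j+2$.

Let $J\subseteq I$ have size $|I|-j+1\geq3$. By \eqref{Dependences}, the subfamily indexed by $J$ has a unique dependence up to scale, and it has no zero entry. By Lemma~\ref{Conormal}, the scalings of this subfamily are the affine functions of $t$. Now let $I'$ be either $I$ or $I$ with one index removed, and let $Q=\bigcup_{i\in I'}P_i$. Any three indices of $I'$ lie in such a set $J\subseteq I'$, so the scalings for $I'$ are also the affine functions of $t$. By \eqref{Scalings},
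\begin{equation}\label{Sum}
\sum_{i\in I'}W_{P_i}=\{a\in A_Q:a(w)=a(w')=0\},\quad\text{of dimension }2r(Q)-2.
\end{equation}

Take $I'=I$. No dependence involves an index outside $I$, so
\[
2d-2=2r(Q)-2+\sum_{i\notin I}(2r(P_i)-1).
\]
The partition condition forces $I=\{1,\dots,s\}$. Next take $I'=I-i$, so that $Q=\Phi\setminus P_i$, and put $\lambda=r(P_i)+r(Q)-d$. The members of $A_{P_i}\cap A_Q$ that vanish at $w$ form a space of dimension at least $2\lambda-1$, and they also vanish at $w'$. By \eqref{Sum}, each is the $i$th entry of a dependence, and is thus a multiple of $\nu_i$. So $\lambda\leq1$. Since $r(Q)\geq2$, the connectivity condition gives $|P_i|=1$.

We have shown that $s=|\Phi|$ and $j=|\Phi|-2d+2$. By \eqref{Dependences}, any $2d-2$ of the functionals $\rho_e$ are linearly independent. It follows that
\begin{equation}\label{Sparse}
|F|\leq2r(F)-2\quad\text{whenever }2\leq r(F)<d.
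\end{equation}
Indeed, otherwise the $\rho_e$ with $e\in F$ would span $W_F$, and all members of $F$ would have the same ratio. In particular, $\Phi$ has no triangle.

From now on let $w$ vary. Let $B\subset\Phi$ have size $2d-1$. By \eqref{Sparse}, it is independent in $\RR(\Phi)$. The matrix with rows $\rho_e$, for $e\in B$, has $w$ in its kernel. So its signed maximal minors form the vector $\Delta_B(w)w$, where $\Delta_B$ is a non-zero homogeneous polynomial of degree $2d-2$. This is the analogue of the pure condition of N.~White and W.~Whiteley \cite{WW}. We claim that its zero set is irreducible.

At a generic point of any component of the zero set, let $C\subseteq B$ index a minimal dependent set of rows. Then $|C|\geq2$, and Lemma~\ref{Conormal} and \eqref{Scalings} give $|C|\geq2r(C)-1$. By \eqref{Sparse}, $C=B$. So there is a dependence whose entries span a space of dimension $2d-2$. Now consider the linear space of all tuples $(a_e)\in\prod_{e\in B}A_{\{e\}}$ with sum zero. Those whose entries span a space of dimension $2d-2$ form a Zariski open subset. The pairs $(a,w)$ with $a$ in this subset and $a_e(w)=0$ for all $e$ form a vector bundle over it, and hence an irreducible variety. Its projection to the coordinate $w$ lies in the zero set of $\Delta_B$, and contains a generic point of every component. This proves the claim.

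Each $\Delta_B$ vanishes on $Z$, so its zero set is $Z$. As these polynomials have the same degree, they are all proportional. For any $C\subseteq\Phi$ of size $2d$, Cramer's rule gives $\sum_{e\in C}\pm\Delta_{C-e}(w)\rho_e=0$. Dividing by the common factor and evaluating at $(0,y)$ gives a non-trivial linear relation, with constant coefficients, among the products $e(x)e^c(y)$ with $e\in C$. So any $2d$ of the functions $q_e$ are linearly dependent, and the quadric condition fails.
\end{proof}

\begin{proposition}\label{Coincident}
Let $\Phi$ be braced, of rank $d\geq3$, and suppose that it has a triangle or satisfies the quadric condition. If $\Phi/e$ is rigid, then $\Phi$ is infinitesimally rigid at a generic point of $\ker e$.
\end{proposition}
\begin{proof}
Let $w$ be generic in $U=\ker\pi_e$, and put $M=M_{\Phi-e}(w)$ and $\kappa=\dim M$. Since $\Phi/e$ is rigid, $M\cap U=\C w$, so $\kappa\leq3$. For generic $w'\in M$ and $f\neq e$, the vector $\pi_fw'$ is a non-zero multiple of $\pi_fw$. Hence $M_{\Phi-e}(w')=M$, and $w'$ determines $\C w$. As $w$ varies, the spaces $M$ therefore sweep out a dense subset of an irreducible variety $Z$ of dimension $2d-3+\kappa$.

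If $\kappa=3$, then $Z$ is the whole space. So $\Phi-e$ has rank $2d-3$ in $\RR(\Phi)$, contradicting the rigidity of $\Phi$. If $\kappa=2$, then $Z$ is a hypersurface. As $\pi_ew=0$, the space $M_\Phi(w')$ is spanned by $w$ and $w'$, contradicting Proposition~\ref{Hypersurface}. So $\kappa=1$. The result follows because the points $(x,\bar x)$ with $x\in\ker e$ are Zariski dense in $U$.
\end{proof}

We can now lift global rigidity from a contraction. The compactness argument goes back to R.~Connelly and W.~Whiteley \cite{CW}, and contractions of graphs are used in a similar way in \cite{JV}. Since $\Phi/e$ may fail the quadric condition, we also extract a triangle from the limit. Define the real vector space
\[
N_e=\{g\in X^*:\re(e\bar g)\in H(\Phi)\}.
\]
It contains $\C e$. Every Hermitian form that vanishes on $\ker e$ can be written as $\re(e\bar g)$. So the restriction map $H(\Phi)\to H(\Phi/e)$ has kernel $\{\re(e\bar g):g\in N_e\}$.

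\begin{proposition}\label{Lift}
Let $\Phi$ and $e$ satisfy the hypotheses of Proposition~\ref{Coincident}. Let $\Psi$ be either $\Phi/e$, or $\Phi/e$ together with the restrictions of $g_1$, $g_2$ and $g_1+g_2$, where $g_1,g_2\in N_e$ are linearly independent over $\C$ on $\ker e$. If $\Psi$ is globally rigid and $\Phi$ is not, then $\Phi/e$ is real and $\Phi$ is not.
\end{proposition}
\begin{proof}
Let $x$ be generic in $\ker e$, and let $\xi$ be a unit complex number. Choose generic points $x_j\in X$ with $x_j\to x$ and $e(x_j)/|e(x_j)|\to\xi$. By Proposition~\ref{Kernel}, there are points $x_j'$ that are equivalent but not congruent to $x_j$. Passing to a subsequence, we may assume that $x_j'\to x'$ and $e(x_j')/|e(x_j')|\to\xi'$. Then $x'$ is equivalent to $x$, so it lies in $\ker e$.

By Proposition~\ref{Coincident}, $q$ is injective near $x$ up to unit scalars. If $x'$ were congruent to $x$, then we could apply a congruence to make $x_j'\to x$, and $x_j'$ would be congruent to $x_j$ for large $j$. So $x'$ is not congruent to $x$ in $\Phi$.

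Since $\Phi/e$ is rigid, there are finitely many possibilities for $x'$ up to unit scalars. After rescaling the sequences, one point $x'$ therefore occurs for infinitely many $\xi$. We claim that it is equivalent to $x$ in $\Psi$. For $g\in N_e$, the function $\re(e\bar g)$ agrees at $x_j$ and $x_j'$. Dividing by $|e(x_j)|=|e(x_j')|$ and taking limits gives
\[
\re\big(\xi\,\overline{g(x)}\big)=\re\big(\xi'\,\overline{g(x')}\big).
\]
Identify $\C$ with $\R^2$, and let $P$ and $P'$ be the real $2\times2$ matrices with rows $g_1(x),g_2(x)$ and $g_1(x'),g_2(x')$ respectively. Then $P\xi=P'\xi'$ for infinitely many $\xi$. As $P$ is invertible, so is $P'$. The matrix $P'^{-1}P$ preserves the lengths of infinitely many unit vectors, so it is orthogonal. Hence $PP^T=P'P'^T$, which proves the claim.

So $x'=\tau x$ for a congruence $\tau$ of $\Psi$. It is not a scalar, so it is a conjugation of $\Phi/e$. A conjugation of $\Phi$ would restrict to a unit multiple of $\tau$, making $x'$ congruent to $x$ in $\Phi$. Hence, $\Phi$ is not real.
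\end{proof}

The exceptional outcome in Proposition~\ref{Lift} will be excluded by comparing several contractions.

\begin{lemma}\label{Glue}
Let $\Phi$ be braced, of rank $d\geq3$. Let $e_1,\dots,e_s\in\Phi$ be distinct forms on a line $\Lambda$, where $s\geq2$ and $\Phi/e_1$ is braced. Put $D=\Phi\setminus\Lambda$ and $X_0=\ker\Lambda$.
\begin{enumerate}
\item The set $D$ spans $X^*$, and its restriction to $X_0$ is connected.
\item If every $\Phi/e_i$ is real, then $D\cup\{e_1,\dots,e_s\}$ is real.
\end{enumerate}
\end{lemma}
\begin{proof}
The connectivity condition for the cover $(\Phi\cap\Lambda,D)$ shows that $D$ spans. Given a partition of $D$ that disconnects it on $X_0$, add $e_2$ to both parts. The resulting cover violates the connectivity condition for $\Phi/e_1$. This proves (1).

Let $\sigma_i$ be a conjugation of $\Phi/e_i$. Each $\sigma_i$ preserves $X_0$, and by (1) they can be scaled to agree there. For $f\in D$, we have $f(\sigma_ix)=h_f\overline{f(x)}$ on $\ker e_i$, with $|h_f|=1$. The constant $h_f$ does not depend on $i$, as $f$ is non-zero on $X_0$. Let $\sigma$ be the antilinear map of $X=\ker e_1+\ker e_2$ that extends $\sigma_1$ and $\sigma_2$. Then $f(\sigma x)=h_f\overline{f(x)}$ on $X$. Since $D$ spans, $\sigma$ is an involution and extends every $\sigma_i$. Being an antilinear involution that preserves $\ker e_i$, it also preserves $q_{e_i}$.
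\end{proof}

\section{Global Rigidity: Reductions}\label{Reductions}

Sufficiency in Theorem~\ref{Main} will follow from the next result.

\begin{theorem}\label{Induction}
Every braced system of rank $d\geq2$ that has a triangle or satisfies the quadric condition is globally rigid.
\end{theorem}

The proof is by induction on $d$. A braced system of rank $2$ contains a triangle, so it is globally rigid by Lemma~\ref{Add}(2). For the rest of the proof, let $d\geq3$ and assume Theorem~\ref{Induction} for all smaller ranks. We treat systems with a triangle, then circuits without triangles, and finally reduce the general case to these.

\subsection{Systems with a Triangle}

\begin{lemma}\label{Side}
Let $\Phi=A\cup B$ be braced. Suppose that $\spn{A}\cap\spn{B}$ is a line $\Lambda$ containing four forms of $A$. Then $A$ is braced.
\end{lemma}
\begin{proof}
If $P\subseteq A$ and $\Lambda\subseteq\spn{P}$, then $r(P\cup B)=r(P)+d-r(A)$. Suppose that $\RR(A)$ is disconnected. The four forms make up a circuit, so they lie in one component. Add $B\setminus A$ to this component. By \eqref{Components}, the resulting partition of $\Phi$ violates the partition condition. Similarly, suppose that a cover $A=A_1\cup A_2$ violates the connectivity condition. One of its sets, say $A_1$, contains two of the four forms. Then $(A_1\cup B,A_2)$ violates the connectivity condition for $\Phi$.
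\end{proof}

\begin{proposition}\label{Triangle}
Every braced system $\Phi$ of rank $d$ with a triangle is globally rigid.
\end{proposition}
\begin{proof}
Let the triangle span $\Lambda$. By Lemma~\ref{Add}, we may add forms from $\Lambda_\R$, so assume that $\Phi$ contains at least four. Delete the forms on $\Lambda$ that are not proportional to members of $\Lambda_\R$. The result is braced, by Lemma~\ref{Side} with $B=\Phi\cap\Lambda$. By Lemma~\ref{Add}(2), we may therefore assume that $\Phi\cap\Lambda\subset\Lambda_\R$.

First, suppose that $\Phi=A\cup B$ with $\spn{A}\cap\spn{B}=\Lambda$ and $r(A),r(B)<d$. We may take both sets to contain $\Phi\cap\Lambda$. They are globally rigid by Lemma~\ref{Side} and induction. If $x'$ is equivalent to a generic $x$, then there are congruences of $A$ and of $B$ carrying the images of $x$ to those of $x'$. Both induce congruences of the triangle on $X/\ker\Lambda$. These agree at a generic point, so they are equal. The two congruences therefore combine to a congruence of $\Phi$ carrying $x$ to $x'$, as required.

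Now suppose that there is no such cover. Choose $e\in\Lambda_\R$ such that, for $F\subseteq\Phi$, we have $e\in\spn{F}$ only if $\Lambda\subseteq\spn{F}$. This excludes finitely many directions. We claim that $(\Phi+e)/e$ is braced.

Let $\{F_i\}$ be a partition of $\Phi$ into at least two parts, of which $j$ span $e$. Its sum in the contraction is $\Sigma-2j$, where $\Sigma=\sum_i(2r(F_i)-1)\geq2d$. This is at least $2d-2$ if $j\leq1$. If $j\geq2$, then merging these $j$ parts lowers $\Sigma$ by at least $3(j-1)$ and leaves at least $2d-1$. So $\Sigma-2j\geq2d-4+j\geq2d-2$, and the partition condition holds. If the connectivity condition fails, then $\Phi=A\cup B$ with $r(A+e),r(B+e)<d$ and $r(A+e)+r(B+e)\leq d+2$. The connectivity condition for $\Phi$ forces equality, and forces $A$ and $B$ to span $e$. Then $\spn{A}\cap\spn{B}=\Lambda$, which has been excluded. This proves the claim.

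Choose three such forms $e_1,e_2,e_3$, pairwise non-proportional, and add them to $\Phi$. Each $\Phi/e_i$ is braced. Let $e$ be one of the three. We show that Proposition~\ref{Lift} applies with a globally rigid system $\Psi$. If $\Phi/e$ satisfies the quadric condition, take $\Psi=\Phi/e$ and use induction. Otherwise, fix $g_1\in\Lambda_\R\setminus\R e$, and note that $g_1\in N_e$. It is enough to find $g_2\in N_e\setminus\Lambda$, since $\Psi$ is then braced and has a triangle.

For contradiction, suppose that $N_e\subseteq\Lambda$. Define $D$ and $X_0$ as in Lemma~\ref{Glue}. Let $H_\Lambda$ consist of the members of $H(\Phi)$ that factor through $X/X_0$. It contains the kernel of $H(\Phi)\to H(\Phi/e)$, and it contains $q_{g_1}$, which is not in that kernel. Hence,
\[
\dim H(\Phi)/H_\Lambda\leq\dim H(\Phi/e)-1\leq2d-4.
\]
So the bilinear forms $f(x)f^c(y)$ on $X_0\times\C^d$, for $f\in D$, span a space of dimension at most $2d-4$. Let $r_0$ be the rank function of $D$ on $X_0$. By Theorem~\ref{Rank}, there is a partition $\{D_i\}$ of $D$ with $\sum_i(r_0(D_i)+r(D_i)-1)\leq2d-4$.

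Let $J=\{i:r(D_i)>r_0(D_i)\}$ and $Q=(\Phi\cap\Lambda)\cup\bigcup_{i\in J}D_i$. Since $r(Q)\leq2+\sum_{i\in J}r_0(D_i)$,
\[
(2r(Q)-1)+\sum_{i\notin J}(2r(D_i)-1)\leq3+\sum_i(r_0(D_i)+r(D_i)-1)\leq2d-1.
\]
By the partition condition, $Q=\Phi$, and so equality holds throughout. Thus $\sum_ir_0(D_i)=d-2$, and $r(D_i)=r_0(D_i)+1$ for all $i$. By Lemma~\ref{Glue}(1), there is only one part. Then $r(D)=d-1$, which contradicts the same lemma.

If $\Phi$ is not globally rigid, then Proposition~\ref{Lift} now shows that each $\Phi/e_i$ is real and that $\Phi$ is not. By Lemma~\ref{Glue}(2), $D\cup\{e_1,e_2,e_3\}$ has a conjugation. It preserves $q_g$ for every $g\in\Lambda_\R$, so $\Phi$ is real. This is a contradiction.
\end{proof}

\subsection{Circuits without Triangles}

Throughout this subsection, $\Phi$ is a braced circuit of rank $d$ with no triangle. So $|\Phi|=2d$. The function $\delta(F)=2r(F)-1-|F|$ is submodular, and it is non-negative on non-empty proper subsets. Call $F$ \emph{tight} if $\delta(F)=0$. A tight set is \emph{non-trivial} if it has more than one element, and \emph{small} if its rank is less than $d$. The following facts are immediate from the counts and will be used repeatedly.
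\begin{itemize}
\item Tight sets have odd size, and non-trivial ones have at least five elements.
\item If two tight sets meet and their union is not $\Phi$, then their union and intersection are tight. By parity, this applies whenever they meet in exactly one element.
\item A small tight set contains every form of $\Phi$ in its span.
\item Each element of a non-trivial tight set is spanned by the others.
\end{itemize}

\begin{definition}
A \emph{count blocker} for $e\in\Phi$ is a pair of non-trivial tight sets with intersection $\{e\}$.

A \emph{separation blocker} for $e$ is a partition $(P,Q)$ of $\Phi-e$ such that $e\in\spn{P}\cap\spn{Q}$, $r(P),r(Q)<d$ and $r(P)+r(Q)=d+2$. The sets $P$ and $Q$ are called \emph{fragments}.
\end{definition}

Both sets in a count blocker are small, since a spanning tight set has $2d-1$ elements. Fragments have rank at least $3$.

\begin{lemma}\label{Blockers}
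If $e$ has no blocker of either type, then $\Phi/e$ is braced.
\end{lemma}
\begin{proof}
For a partition $\{F_i\}$ of $\Phi-e$ into at least two parts, the sum in $\Phi/e$ is
\[
\sum_i(2r(F_i+e)-3)=2d-1+\sum_i(\delta(F_i+e)-1).
\]
If this is less than $2d-2$, then two of the sets $F_i+e$ are tight, and they form a count blocker. If $\Phi/e$ fails the connectivity condition, then there is a partition $(P,Q)$ of $\Phi-e$ with $r(P+e),r(Q+e)<d$ and $r(P+e)+r(Q+e)\leq d+2$. The connectivity condition for $(P,Q+e)$ and for $(P+e,Q)$ shows that $(P,Q)$ is a separation blocker.
\end{proof}

We deal with count blockers first.

\begin{lemma}\label{Inner}
Let $P$ be a non-trivial tight set and let $e\in P$. Then some $f\in P-e$ has no count blocker with both sets inside $P$.
\end{lemma}
\begin{proof}
Use induction on $|P|$. Let $S$ be a maximal tight proper subset of $P$ containing $e$, and let $D=P\setminus S$. By parity, $|D|\geq2$. By maximality, every tight subset of $P$ that meets both $S$ and $D$ contains $D$. If $D$ contains no non-trivial tight set, then any $f\in D$ will do.

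Otherwise, let $P'$ be a maximal non-trivial tight subset of $D$. Every tight subset of $P$ that meets $P'$ either lies in $P'$ or contains it. So a count blocker inside $P$ for an element of $P'$ lies inside $P'$, and the result follows by induction.
\end{proof}

The last case in the next proof corresponds to a vertex of degree $3$ with three neighbours. It is resolved by combining three blockers, as in \cite[Section 5.3]{EKS}.

\begin{lemma}\label{Outer}
Let $T$ be a small tight set. Then some element of $\Phi\setminus T$ has no count blocker.
\end{lemma}
\begin{proof}
We may assume that $T$ is a maximal small tight set. Let $D=\Phi\setminus T$, which has odd size at least $3$. For contradiction, suppose that every element of $D$ has a count blocker. If all these blockers lie inside $D$, then a maximal non-trivial tight subset of $D$ contradicts Lemma~\ref{Inner}.

So some $f\in D$ has a count blocker $(A,B)$ in which $A$ meets $T$. By the maximality of $T$, the set $A$ omits at most one element of $D$. Since $f\in\spn{B-f}$ and $f\notin\spn{T}$, the set $B$ contains a second element $g$ of $D$. Thus $B\cap D=\{f,g\}$, so $f\in\spn{T+g}$ and $T+f+g$ is tight. By maximality it spans, so $|D|=3$.

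Write $D=\{f_1,f_2,f_3\}$. As above, a non-trivial tight set cannot meet $D$ in exactly one element. So a blocker for $f_1$ consists of sets $A_2,A_3$ with $A_i\cap D=\{f_1,f_i\}$. A blocker for $f_2$ provides a set $A_1$ with $A_1\cap D=\{f_2,f_3\}$. If $A_1\cup A_2=\Phi$, then $A_1$ contains $A_3-f_1$ and hence spans $f_1$, which is impossible. So $A_1\cap A_2$ is tight, and it must equal $\{f_2\}$. Likewise, $A_1\cap A_3=\{f_3\}$.

The tight set $A_1\cup A_3$ meets $A_2$ in two elements, so its union with $A_2$ is $\Phi$. Its complement is therefore $A_2\cap T$. This is tight, as $f_3\notin A_2\cup T$, and it has at least three elements. The ranks of two complementary tight sets add up to $d+1$. So we have found a $2$-separation, a contradiction.
\end{proof}

Separation blockers are handled by uncrossing a minimal fragment. This technique is standard in matroid theory; see for example \cite{OSW}.

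\begin{lemma}\label{Two}
There are two distinct forms $e_1,e_2\in\Phi$ such that $\Phi/e_1$ and $\Phi/e_2$ are braced.
\end{lemma}
\begin{proof}
By Lemma~\ref{Blockers}, we need two elements with no blockers. If there are no separation blockers, apply Lemma~\ref{Outer} to any singleton to find $e_1$, and then to $\{e_1\}$ to find $e_2$. Otherwise there are two disjoint fragments. It is then enough to find an element with no blockers in each minimal fragment.

The function $\lambda(F)=r(F)+r(\Phi\setminus F)-d$ is submodular. It is at least $2$ whenever $F$ and its complement each have at least two elements. This has two consequences.
\begin{enumerate}
\item[(a)] If $(P,Q)$ is a separation blocker and $g\in P\cap\spn{Q}$, then $P-g$ is a fragment. Indeed, $\lambda(P-g)\geq2$ gives $r(P-g)=r(P)$.
\item[(b)] Let $(N,R)$ be a partition of $\Phi-f$ with $|N|\geq2$, $r(N)<d$, $f\in\spn{R}$ and $\lambda(N+f)\leq2$. Then $(N,R)$ is a separation blocker for $f$. Indeed, $2\leq\lambda(N)\leq\lambda(N+f)$ gives $f\in\spn{N}$ and $r(N)+r(R)=d+2$. As there is no triangle, $r(N)\geq3$, and so $r(R)<d$.
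\end{enumerate}

Let $(P,Q)$ be a separation blocker for $e$ in which $P$ is a minimal fragment. By (a), no element of $P$ lies in $\spn{Q}$. We first find $f\in P$ with no count blocker. Counting gives $\delta(P+e)+\delta(Q+e)=1$. If $Q+e$ is tight, use Lemma~\ref{Outer}. Otherwise $P+e$ is tight, and Lemma~\ref{Inner} gives $f'\in P$ with no count blocker inside $P+e$. If $f'$ has no count blocker at all, take $f=f'$. Suppose that it has one, $(A,B)$. Neither set meets $P+e$ in $f'$ alone, since $f'\notin\spn{Q}$. So their intersections with $P+e$ are not both tight, and one of them, say $A$, contains $Q$. Then $A$ also contains $e$, and Lemma~\ref{Outer} applied to $A$ gives $f$.

For contradiction, suppose that $f$ has a separation blocker $(C,D)$, with $e\in D$. Since $f\notin\spn{Q}$, the set $P\cap D$ is non-empty. So is $Q\cap D$, as otherwise $e\in\spn{C}$, and (a) makes $D-e$ a fragment inside $P-f$. The complement of $P\cup C$ therefore has at least two elements. Submodularity for $P$ and $C+f$ gives $\lambda((P\cap C)+f)\leq2$. By (b) and the minimality of $P$, we have $|P\cap C|\leq1$, and so $|Q\cap C|\geq2$.

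Now submodularity for $P+e$ and $D+f$ gives $\lambda(N+f)\leq2$, where $N=(P\cap D)+e$. By (b), $N$ is one side of a separation blocker for $f$, whose other side contains $Q$. By (a), $N-e$ is a fragment. It lies inside $P-f$, a contradiction.
\end{proof}

\begin{proposition}\label{Circuit}
If $\Phi$ satisfies the quadric condition, then it is globally rigid.
\end{proposition}
\begin{proof}
Suppose not. Take $e_1,e_2$ from Lemma~\ref{Two}, and let $e$ be either of them. We show that Proposition~\ref{Lift} applies with a globally rigid system $\Psi$. If $\Phi/e$ satisfies the quadric condition, take $\Psi=\Phi/e$ and use induction.

Otherwise, the kernel of $H(\Phi)\to H(\Phi/e)$ has dimension at least $3$. So $N_e/\C e$ has real dimension at least $2$. If it contains two vectors that are independent over $\C$, then we can choose $\Psi$ to have a triangle, and induction applies again. If it does not, then $g,ig\in N_e$ for some $g\notin\C e$. In that case $e\bar g$ takes the same value at equivalent points, so $g$ and $e+g$ are linked. Adding them to $\Phi$ creates a triangle. So $\Phi$ is globally rigid by Proposition~\ref{Triangle} and Lemma~\ref{Add}, contrary to our assumption.

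By Proposition~\ref{Lift}, $\Phi/e_1$ and $\Phi/e_2$ are real and $\Phi$ is not. The line spanned by $e_1$ and $e_2$ contains no other form of $\Phi$, so this contradicts Lemma~\ref{Glue}(2).
\end{proof}

\subsection{The General Case}

\begin{proof}[Proof of Theorem~\ref{Induction}]
Let $\Phi$ be braced of rank $d$. By Proposition~\ref{Triangle} and Lemma~\ref{Add}, it is enough to find a triangle of linked forms when $\Phi$ satisfies the quadric condition.

There are $2d$ forms in $\Phi$ whose functions $q_e$ are linearly independent, and they contain a circuit. Consider all circuits that consist of forms linked in $\Phi$ and have linearly independent functions $q_e$. Choose one, $C$, of least rank. It satisfies the partition and quadric conditions.

Suppose that $C$ has a $2$-separation $(A,B)$, and let $\ell$ span $\spn{A}\cap\spn{B}$. Counting gives $|A|=2r(A)-1$ and $|B|=2r(B)-1$. By Lemma~\ref{Split}(2), $\ell$ is linked in $C$, and hence in $\Phi$. Since $H(A)\cap H(B)=0$, we may assume that $q_\ell\notin H(A)$. Then $A+\ell$ contains a circuit that contradicts the choice of $C$.

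So $C$ is braced. It is globally rigid by induction if $r(C)<d$, and by Proposition~\ref{Triangle} or \ref{Circuit} if $r(C)=d$. Take distinct $g_1,g_2\in C$. If $C$ has a conjugation $\sigma$, scale them so that $g_i\circ\sigma=\bar g_i$. Every congruence of $C$ then preserves $|g_1+g_2|$. Hence, $\{g_1,g_2,g_1+g_2\}$ is a triangle of linked forms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
In (1), necessity follows from Lemmas~\ref{Necessity} and \ref{Split}(4), and sufficiency follows from Theorem~\ref{Induction}.

In (2), the partition condition is necessary by Lemma~\ref{Necessity}. Given this condition, Lemma~\ref{Split} shows that $\Phi$ is almost injective if and only if all its bricks are. A brick is braced and has rank at least $2$. By Lemma~\ref{Necessity} and Theorem~\ref{Induction}, it is almost injective if and only if it is non-real and satisfies the quadric condition.
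\end{proof}

\section{Further work}\label{Further}

\subsection{Orientation-reversing groups.}
An edge whose gain is a reflection or a glide reflection has an edge vector that is not complex linear. Theorem~\ref{Main} therefore does not cover such groups. The natural first cases are $\mathcal{C}_s$, $pm$, $cm$ and $pg$, for which local rigidity is characterised in \cite{JKT,EKS}.

\subsection{Other bilinear problems.}
One may ask when the products $a_e(x)b_e(y)$ in Theorem~\ref{Rank} determine a generic pair $(x,y)$ up to scaling. Our proof uses the real structure $b_e=a_e^c$ for its compactness and degree arguments, and it uses the equality of the two rank functions for its counts. Both would need to be replaced.

\subsection{Higher dimensions.}
The stress matrix criterion of \cite{DSTT} holds in every dimension. The method of this paper relies on factorising a squared length into two linear forms, which is not possible in dimension $3$ or higher.

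\end{document}
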